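\documentclass[a4paper,preprint,prl]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Convergence of projected generalized free energies for non-equilibrium states}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine when the generalized free energy of a spin system with Glauber dynamics is recovered from the quasi-equilibrium evolution of its local macroscopic observables. On amenable graphs, which include finite-dimensional lattices, the projected free energy density converges to the true one as the range of the observables grows. This holds at every temperature, uniformly in time and in system size. Amenability is also necessary: every other family of bounded-degree graphs supports a model in which an extensive error survives at all ranges. At high temperature, and from a uniformly magnetized product state, convergence is exponential on any bounded-degree graph. We also prove the Lyapunov property, and the link between a flat free energy and slow relaxation, that were observed numerically in the diluted $3$-spin model.
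\end{abstract}
\maketitle

Equilibrium statistical physics rests on a variational principle. The Gibbs-Boltzmann distribution $p_{eq}$ minimizes the generalized free energy $F[p]=E[p]-TS[p]$, where $E[p]$ is the average energy, $S[p]$ is the Shannon entropy and $T=1/\beta$ is the temperature. A single macroscopic average, the energy, therefore specifies the state. Away from equilibrium the excess $F[p]-F[p_{eq}]=TD(p\Vert p_{eq})$, where $D$ is the relative entropy, depends on the whole distribution $p$, which is rarely accessible.

A classical remedy is to follow a few averages and to close their equations with the distribution $\hat p$ of maximal entropy compatible with them~\cite{Zubarev}. This idea underlies dynamical replica theory~\cite{DRT} and the approximation hierarchies for spin systems and networks~\cite{SW,Rogers}, whose accuracy is seen to improve as observables are added. Mozeika~\cite{Mozeika} proposed $F[\hat p]$ as a systematic approximation of $F[p]$. He proved that it is a Lyapunov function in a fully-connected model, and checked this numerically in a diluted one. His comparison with $F[p]$ is one-sided and involves the unknown errors of the averages. It leaves open whether $F[\hat p]$ approaches $F[p]$.

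Several rigorous results bear on this question. Maximum-entropy closures are known to inherit the $H$-theorem~\cite{Gorban}, and an $H$-theorem holds for a Markovian closure of diffusions on trees~\cite{HuRamanan}. Moment matching converges for a fixed diffusion as the number of moments grows~\cite{LSZ}. Error bounds uniform in the volume were recently obtained for local observables in a linear cluster closure, assuming a spectral gap~\cite{Khoo}. None of these results controls the error in the entropy of a large system.

The entropy is harder because it is not a local observable. An evolved Gibbs state can cease to be Gibbsian in finite time~\cite{EFHR}, and approximate Markov properties of noisy code states are proved only at weak or strong noise~\cite{Yang}. On tree-like graphs, local statistics bound the entropy from above, and determine it for Gibbs states with strong spatial mixing~\cite{AustinPodder}. A free energy defined by optimizing over all states with given local statistics decreases under Glauber dynamics~\cite{Shriver}, but this does not identify it with $F[p]$.

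In this Letter we show that the projected free energy converges for all finite-range models on a family of bounded-degree graphs if and only if the family is amenable. No mixing or Gibbs property of the evolved state is assumed. We then obtain exponential convergence at high temperature without amenability, and finally prove the two numerical findings of~\cite{Mozeika} for the diluted $3$-spin model.

We place Ising spins on the $N$ sites of a graph $G$ with degrees at most $\Delta\geq2$. A ball of radius $r$ then has at most $n_r=\Delta^{r+1}$ sites. With $s_A=\prod_{i\in A}s_i$, the energy is
\begin{equation}
E(s)=-\sum_AJ_As_A,\qquad \sum_{A\ni i}|J_A|\leq J,
\end{equation}
where $J_A=0$ unless $A$ has diameter at most $R$. The couplings may be frustrated or disordered. Let $F_i$ flip spin $i$, let $\nabla_ig(s)=g(F_is)-g(s)$, and let $h_i=\sum_{A\ni i}J_As_{A\setminus i}$. The true distribution $p_t$ obeys
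\begin{equation}
\frac{\rmd}{\rmd t}\av{g}_{p_t}=\av{Lg}_{p_t},\qquad L=\sum_iw_i\nabla_i,\qquad w_i=\tfrac12[1-s_i\tanh(\beta h_i)],\label{master}
\end{equation}
for every function $g$. The initial state is $p_0\propto\rme^{-E^0}$, where $E^0$ obeys the same restrictions as $E$, except that its single-site fields are arbitrary. Below, $C$ and $c$ are positive constants that depend only on $\Delta,R,J$ and $\beta$, and may change from line to line.

Our macroscopic observables are pattern counts. For each isomorphism type of a rooted ball of radius $r$, including its spins and the couplings of $E$ and $E^0$ inside it, we count the sites whose ball has that type. Let $V_r$ be the linear span of these counts, with $r\geq4R$. It contains the constants, $E$, $E^0$, the magnetization and the joint spin-field density used in~\cite{Mozeika}. If the couplings take finitely many values, its dimension is bounded independently of $N$. The projected dynamics is
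\begin{equation}
\log\hat p_t\in V_r,\qquad \frac{\rmd}{\rmd t}\av{g}_{\hat p_t}=\av{Lg}_{\hat p_t}\ \ \text{for all }g\in V_r,\qquad \hat p_0=p_0,\label{closure}
\end{equation}
and its error is
\begin{equation}
\epsilon_r(t)=\frac1N\big|F[\hat p_t]-F[p_t]\big|.
\end{equation}

Equation (\ref{closure}) is a smooth differential equation in the interior of the polytope of possible averages. Each facet of this polytope has the form $\av{g}=0$ with $0\leq g\in V_r$, $g\neq0$. Since $Lg\geq-Ng$, no facet is reached in finite time, so the solution is unique and global. A deterministic initial state, such as the fully magnetized one, is a limit of infinite fields. In that case $\hat p_t$ means any limit point of the solutions. Our upper bounds do not depend on the fields and pass to this limit.

Three general facts will be used. The first is the known $H$-theorem~\cite{Gorban}. Because $\log(\hat p_t/p_{eq})\in V_r$, both $\rho_t=p_t$ and $\rho_t=\hat p_t$ satisfy
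\begin{equation}
\beta\frac{\rmd}{\rmd t}F[\rho_t]=-I[\rho_t],\qquad I[\rho]=\frac12\sum_{s,i}p_{eq}\,w_i\,\Big(\nabla_i\frac{\rho}{p_{eq}}\Big)\Big(\nabla_i\log\frac{\rho}{p_{eq}}\Big)\geq0.\label{H}
\end{equation}
Both free energies thus decrease and stay above $F[p_{eq}]$. It follows that
\begin{equation}
\sup_{t\geq t_0}\epsilon_r(t)\leq\epsilon_r(t_0)+\frac TN D(p_{t_0}\Vert p_{eq}).\label{late}
\end{equation}

The second is a version of the relative entropy method~\cite{Yau} adapted to (\ref{closure}). Let $q_t>0$ solve a master equation with flip rates $\tilde w_i>0$. We allow $q_t$ and $\tilde w_i$ to be random, and denote the average over this randomness by a bar. Write $\overline{\log q_t}=\varphi_t+\psi_t$ with $\varphi_t\in V_r$. Then, for $\rho_t=p_t$ and for $\rho_t=\hat p_t$,
\begin{equation}
\frac{\rmd}{\rmd t}\Big[\overline{D(\rho_t\Vert q_t)}+\av{\psi_t}_{\rho_t}\Big]\leq\sum_i\overline{\av{w_i\log\frac{w_i}{\tilde w_i}-w_i+\tilde w_i}_{\rho_t}}+\av{\partial_t\psi_t+L\psi_t}_{\rho_t}.\label{compare}
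\end{equation}
To see this, note that the bracket on the left equals $\av{\log\rho-\varphi}_\rho$. By (\ref{master}) or (\ref{closure}) its derivative is
\[
\av{L(\log\rho-\varphi)-\partial_t\varphi}_\rho=\overline{\av{L\log(\rho/q)-\partial_t\log q}_\rho}+\av{\partial_t\psi+L\psi}_\rho .
\]
Put $x_i=\exp[\nabla_i\log(\rho/q)]$. The master equation for $q$ gives $\av{\partial_t\log q}_\rho=\sum_i\av{\tilde w_i(x_i-1)}_\rho$. Maximizing $w_i\log x_i-\tilde w_i(x_i-1)$ over $x_i$ yields (\ref{compare}).

The third is Fano's inequality. Let $S_2(x)\leq2\sqrt x$ be the binary entropy. If two distributions can be coupled so that spin $i$ differs with probability $\delta_i$, then
\begin{equation}
|S[\rho]-S[\rho']|\leq\sum_iS_2(\delta_i)\leq2\sum_i\sqrt{\delta_i},\qquad |E[\rho]-E[\rho']|\leq2J\sum_i\delta_i.\label{fano}
\end{equation}

Let us begin with the observables themselves, adapting the usual finite-speed argument for particle systems~\cite{Liggett}.

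\emph{(A) On any graph and at any temperature, the magnetization and the energy per site in $\hat p_t$ differ from their true values by at most $C\rme^{vt-r/R}$, where $v=\rme\,n_R$.}

Define the type $\tau$ of a set of sites $B$ as the isomorphism class of its $R$-neighborhood, with the couplings, with $B$ marked, and possibly with a root. Give the sets of type $\tau$ non-negative weights. For a distribution $\rho$, let $\rho^\tau$ be the weighted average of its marginals on these sets, each carried to a fixed representative $B$ by a uniformly chosen isomorphism. Suppose that every probability $\rho^\tau(x)$ is the $\rho$-average of an element of $V_r$.

Then $p_t^\tau$ and $\hat p_t^\tau$ both solve master equations on $B$, from the same initial state. Their rates are time-dependent conditional averages of the $w_i$, and so lie in $[0,1]$. Let $d_i$ be the distance from $i$ to the complement of $B$. If $d_i>R$, both rates at $i$ equal $w_i$. Drive the two chains with the same rate-one clocks and the same uniform random numbers. The disagreement probabilities start at zero and, for $d_i>R$, satisfy $\dot\delta_i\leq\sum_{j:\,\mathrm{dist}(i,j)\leq R}\delta_j$. Hence
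\begin{equation}
\delta_i(t)\leq\rme^{vt+1-d_i/R},\label{cone}
\end{equation}
because the right side is a supersolution for $d_i>R$ and is at least $1$ otherwise. Taking for $B$ the rooted balls of radius $r-R$, with equal weights, proves (A). The same argument covers any bounded observable of fixed radius.

We now turn to the free energy. A family of graphs is \emph{amenable}, or hyperfinite~\cite{Elek}, if for every $\eta>0$ there is a $K$ such that each member can be broken into components of at most $K$ sites by deleting at most $\eta N$ edges. Finite-dimensional lattices and bounded-degree planar graphs are amenable. Expanders, such as typical random regular graphs of degree at least three, are not.

\emph{(B) On an amenable family, at any $T>0$,}
\begin{equation}
\lim_{r\to\infty}\ \sup_{G,\,E,\,E^0}\ \sup_{t\geq0}\ \epsilon_r(t)=0.\label{B}
\end{equation}
\emph{On a periodic $d$-dimensional cubic lattice of side larger than $2r$,}
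\begin{equation}
\epsilon_r(t)\leq C\min\Big\{\frac{1+t}{r},\ \frac1{(\log r)^{1/d}}\Big\}.\label{lattice}
\end{equation}

To show this we cut the graph into random blocks. Call a random partition \emph{$r$-local} if the following holds for every possible block $B$ and every $i\in B$: the $R$-neighborhood of $B$ lies in the $r$-ball of $i$, and the probability that $B$ is a block depends only on this ball with $B$ marked. We use these probabilities as weights, and write $N_\tau$ for the expected number of blocks of type $\tau$. Any weighted sum of block functions determined by the type belongs to $V_r$, as one sees by sharing each term equally among the sites of its block. In particular (\ref{cone}) applies. Let $d_i$ now refer to the block of $i$, and let $b(\ell)$ be the expected fraction of sites with $d_i\leq\ell$.

Let $q_t$ be the evolution obtained by deleting from $E$ and $E^0$ all couplings between different blocks. It is a product of block distributions $q_t^\tau$, so $\overline{\log q_t}\in V_r$ and we can take $\psi=0$. The rates change only where $d_i\leq R$, and all rates are at least $c$. Also $\overline{D(p_0\Vert q_0)}\leq2Jb(R)N$. For both choices of $\rho_t$, (\ref{compare}) therefore gives the last inequality in
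\begin{equation}
0\leq\sum_\tau N_\tau S[\rho_t^\tau]-S[\rho_t]\leq\overline{D(\rho_t\Vert q_t)}\leq C(1+t)\,b(R)N.\label{sandwich}
\end{equation}
The first inequality follows from subadditivity and concavity of entropy. The second follows from $\av{-\log q_t^\tau}_{\rho_t^\tau}\geq S[\rho_t^\tau]$.

Thus the true and the projected entropy are both close to sums of block entropies. We compare these sums, and the energies inside the blocks, using (\ref{fano}) and (\ref{cone}). The couplings between blocks contribute at most $Jb(R)N$ to either energy. Altogether,
\begin{equation}
\epsilon_r(t)\leq C(1+t)\,b(R)+\frac CN\sum_i\overline{\min\big\{1,\rme^{(vt-d_i/R)/2}\big\}}.\label{finite}
\end{equation}

Suitable partitions come from a construction of Hassidim \emph{et al.}~\cite{HKNO}, which we recall. Fix $\eta$, and choose $K$ so that deleting $\eta^2N$ edges leaves components of at most $K$ sites. Let $U$ be the set of sites not yet assigned to a block. A connected set $B\subseteq U$ is eligible if $|B|\leq K$ and at most $\eta|B|$ edges join it to $U\setminus B$. In each round the eligible sets receive independent uniform labels. A set becomes a block if its label exceeds those of all other eligible sets that it meets.

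Deleting the $\eta^2N$ edges splits $U$ into connected pieces, and the ineligible pieces contain at most $2\eta N$ sites in total. Each eligible set is chosen with a probability bounded below in terms of $K$ and $\Delta$. So after a number of rounds that depends only on $K,\Delta$ and $\eta$, the expected size of $U$ is at most $3\eta N$. We make the remaining sites singletons. The partition is $r$-local for all $r\geq r_0(K,\Delta,R,\eta)$, and on average it cuts at most $(1+3\Delta)\eta N$ edges. Hence $b(\ell)\leq Cn_\ell\eta$.

The last term of (\ref{finite}) is at most $Cb(\ell)+C\rme^{(vt-\ell/R)/2}$. Choosing first $\ell$ and then $\eta$ proves (\ref{B}) on every bounded time interval.

For late times we need a relaxation estimate, in the spirit of Holley~\cite{Holley}. Fix any partition into blocks of at most $K$ sites, in which a fraction $b$ of the sites have $d_i\leq R$. We claim that
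\begin{equation}
D(\rho\Vert p_{eq})\leq\sum_B\av{D\big(\rho(\cdot|s_{B^c})\Vert p_{eq}(\cdot|s_{B^c})\big)}_\rho+CbN\leq\rme^{CK}I[\rho]+CbN.\label{lsi}
\end{equation}
If $p_{eq}$ is a product over blocks, the first inequality holds without error, because $S[\rho]$ is at least the sum of the conditional entropies of the blocks given their complements. Deleting the couplings between blocks changes either side by at most $CbN$, which gives the general case.

The second inequality is the Holley-Stroock argument~\cite{HS}. For free spins $D\leq I$, by tensorization of the one-spin inequality. The conditional equilibrium law of a block is within a factor $\rme^{CK}$ of the uniform law, and its rates are at least $c$. Now for a density $g$ with respect to a law $\nu$, the relative entropy is $\min_{a>0}\av{g\log(g/a)-g+a}_\nu$. This expression and $I$ are sums of non-negative terms, so changing the law and the rates costs a factor at most $\rme^{CK}$. Summing the block contributions to $I$ gives (\ref{lsi}).

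Since $D(p_0\Vert p_{eq})\leq CN$, equations (\ref{H}) and (\ref{lsi}) imply
\begin{equation}
\frac1ND(p_t\Vert p_{eq})\leq C\exp\big(-t\,\rme^{-CK}\big)+Cb.\label{relax}
\end{equation}
By amenability $b$ can be made arbitrarily small with $K$ independent of $G$. Choosing $K$, then $t_0$, then $r$ in (\ref{late}) completes the proof of (\ref{B}).

On the lattice we give the sites independent uniform labels, and let each site join the site of largest label within distance $r/4$, as in~\cite{CKR}. This partition is $r$-local. If the largest label within distance $r/4+\ell$ of $i$ lies within distance $r/4-\ell$, then $d_i>\ell$. Comparing the volumes of these two balls gives $b(\ell)\leq C\ell/r$. The last term of (\ref{finite}) is then at most $C\int_0^1b(Rvt-2R\log y)\,\rmd y\leq C(1+t)/r$, which proves the first bound in (\ref{lattice}). For the second, apply (\ref{relax}) to boxes with sides of order $c(\log r)^{1/d}$, where $c$ is so small that $\rme^{CK}\leq r^{1/4}$. Then use (\ref{late}) with $t_0=\sqrt r$.

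Next we show that amenability cannot be weakened. The failure occurs already for a multi-spin ferromagnet whose couplings are switched off at $t=0$.

\emph{(C) For every non-amenable family there are $R$, $J$, $t_*$ and $g_*>0$ with the following property. For every $r$, some graph of the family carries a ferromagnetic $E^0$ such that, with $E=0$,}
\begin{equation}
F[p_{t_*}]-F[\hat p_{t_*}]\geq g_*TN.\label{C}
\end{equation}
\emph{For a family of arbitrarily large expanders, $g_*$ can be any number below $\log2$, the largest error possible when $E=0$.}

The idea is to hide entropy in a sparse parity-check code. It is related to the gap between local and optimal decoding~\cite{MM}, and to the Ornstein-Weiss example of entropy growth on free groups~\cite{OW}. Here it has to work on an arbitrary non-amenable family, and for all $r$ with a fixed interaction range.

We first extract an expanding subgraph, by a standard peeling argument. There is an $\eta>0$ such that, for every $K$, some $G$ in the family cannot be broken into components of at most $K$ sites by deleting $\eta N$ edges. From this $G$, repeatedly remove any set of at most $K$ remaining sites that has fewer than $\eta/2$ edges per site to the other remaining sites. This cuts at most $\eta N/2$ edges. The subgraph $H$ that is left must therefore have more than $\eta N/2$ edges, and hence $N_H\geq\eta N/\Delta$ sites.

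In $H$, every set $U$ of at most $K$ sites has at least $\alpha|U|$ outside neighbors, with $\alpha=\eta/(2\Delta)$. Let $U^\ell$ be its $\ell$-neighborhood in $H$, and take $K\geq(1+\alpha)^\ell n_r$. Then
\begin{equation}
|U^\ell|\geq(1+\alpha)^\ell|U|\qquad\text{whenever }|U|\leq n_r.\label{expand}
\end{equation}
For expanders with vertex expansion $\alpha$ and $N\geq2K$, we simply take $H=G$.

Fix $0<\gamma<(\log2)/5$. Choose $t_*>0$ and $\theta=\tanh J_0\in(0,1)$ so that $S_2(\frac{1-\rme^{-t_*}}2)\leq\gamma$ and $S_2(\frac{1-\theta}2)\leq\gamma$. Independently declare each site of $H$ an information site with probability $\gamma$, and a check otherwise. For each check $y$, let $A_y$ contain $y$ and, independently with probability $1/2$, each information site within distance $\ell$ of $y$ in $H$. For a set $U$ of checks, let $\partial U$ be the symmetric difference of the sets $A_y$, $y\in U$. Note that $\partial U\supseteq U$.

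Given that $U$ consists of checks, each site of $U^\ell\setminus U$ belongs to $\partial U$ independently with probability $\gamma/2$. By (\ref{expand}), for $|U|\leq n_r$ the expectation of $\rme^{-t_*|\partial U|}$ is at most $\xi^{|U|}$, where
\[
\xi=\exp\Big\{-\tfrac\gamma2(1-\rme^{-t_*})\big[(1+\alpha)^\ell-1\big]\Big\}.
\]

Call two sites adjacent if their distance in $H$ is at most $2\ell$. A \emph{polymer} is a set of at most $n_r$ checks that is connected in this sense. At most $(\rme\,n_{2\ell})^j$ connected sets of size $j$ contain a given site. The sum over polymers
\[
W_y=\sum_{U\ni y}\rme^{|U|-t_*|\partial U|}
\]
therefore has expectation at most $\sum_{j\geq1}(\rme^2n_{2\ell}\,\xi)^j$. Since $\xi$ decays doubly exponentially in $\ell$, we can fix $\ell$, independently of $r$, so that this is at most $\gamma^2/n_{2\ell}$. Let $Y$ be the set of checks with $W_y\leq\gamma/n_{2\ell}$. By Markov's inequality there is a realization with $|Y|\geq(1-2\gamma)N_H$. We fix it and put
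\begin{equation}
E^0(s)=-J_0\sum_{y\in Y}s_{A_y},\qquad R=2\ell,\qquad J=J_0n_\ell .
\end{equation}

Under $p_0$ the spins outside $Y$ and the parities $s_{A_y}$ are independent. The former are uniform and the latter have mean $\theta$. By time $t_*$ each spin has been reversed independently with probability $(1-\rme^{-t_*})/2$. Counting the entropy of these variables inside $H$, and $\log2$ per site outside it, gives
\begin{equation}
S[p_{t_*}]\leq(N-|Y|)\log2+2\gamma N_H.\label{Slow}
\end{equation}
Moreover $Ls_A=-|A|s_A$, so that
\begin{equation}
p_{t_*}(s)=2^{-N}\sum_{U\subseteq Y}\zeta_U(s),\qquad\zeta_U(s)=\theta^{|U|}\rme^{-t_*|\partial U|}s_{\partial U}.
\end{equation}

Define $q(s)=2^{-N}Z(s)$ by keeping only those $U$ whose connected components have at most $n_r$ sites. Different components have disjoint sets $\partial U$, so $\zeta_U$ factorizes over them. Thus $Z(s)$ is the partition function of a gas of polymers in $Y$, where two polymers are incompatible if they contain equal or adjacent sites. The Koteck\'y-Preiss theorem~\cite{KP} states that $Z\neq0$ if, for every polymer $U$, the sum of $|\zeta_{U'}|\rme^{|U'|}$ over incompatible $U'$ is at most $|U|$. Here this sum is at most $n_{2\ell}|U|\max_{y\in Y}W_y\leq\gamma|U|$. The condition persists when all weights are scaled continuously to zero, so $Z(s)>0$. Only $U=\emptyset$ contributes to $\sum_sq(s)$, and hence $q$ is a probability distribution. Finally $\log Z\leq\sum_{\text{polymers}}|\zeta_U|\leq\gamma N_H$, which gives
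\begin{equation}
S[q]\geq N\log2-\gamma N_H.\label{Shigh}
\end{equation}

Every discarded term has degree $|\partial U|>n_r$, so $q$ and $p_{t_*}$ agree on $V_r$. For $E=0$ the generator maps $V_r$ into itself, so $\hat p_{t_*}$ also agrees with $p_{t_*}$ on $V_r$. Therefore $S[\hat p_{t_*}]-S[q]=D(q\Vert\hat p_{t_*})\geq0$. With (\ref{Slow}) and (\ref{Shigh}) we obtain $S[\hat p_{t_*}]-S[p_{t_*}]\geq(\log2-5\gamma)N_H$, which proves (C). In this example every average retained by the closure is exact, and yet the free energy is wrong by an extensive amount.

The example uses a strongly correlated initial state. For weak interactions and a simple initial state, the geometry no longer matters.

\emph{(D) There is a $\beta_0(\Delta,R,J)>0$ with the following property. Let $\beta\leq\beta_0$, and let the spins be initially independent with a common mean $m_0\in[0,1]$. Then on any graph}
\begin{equation}
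\sup_{t\geq0}\epsilon_r(t)\leq C\rme^{-cr}.\label{D}
\end{equation}

We will apply (\ref{compare}) with $q_t=p_t$, and so need to approximate $\log p_t$ within $V_r$. Quasi-locality of high-temperature evolutions is known on lattices~\cite{EFHR,MN}. We derive the required estimates directly, by truncating a Taylor series in a zero-free disc as in~\cite{Barvinok}. It suffices to treat $m_0<1$ with constants independent of $m_0$.

Multiply all $J_A$ by a complex number $z$ with $|z|\leq2$. Write $p_t=p_t^0\,\rme^{u}$, where $p_t^0$ is the product state with mean $m=m_0\rme^{-t}$. Put
\[
a_i=s_i\tanh(\beta zh_i),\qquad \varrho_i=\frac{1-ms_i}{1+ms_i}=\kappa-\mu s_i,\qquad\kappa=\frac{1+m^2}{1-m^2},\qquad\mu=\frac{2m}{1-m^2},
\]
so that $\kappa\geq\max\{1,\mu\}$. Then $u=0$ at $t=0$, and the master equation becomes
\begin{equation}
\partial_tu=\frac12\sum_i\varrho_i\nabla_iu+\frac12\sum_i(\varrho_iQ_i+a_i),\qquad Q_i=(1+a_i)\rme^{\nabla_iu}-1-\nabla_iu.\label{ueq}
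\end{equation}

For $g=\sum_Ag_As_A$ define $\Vert g\Vert=\sum_A2^{|A|}|g_A|$, and let $\Vert g\Vert_j$ be the same sum restricted to $A\ni j$. Then $\Vert fg\Vert\leq\Vert f\Vert\Vert g\Vert$ and $\Vert fg\Vert_j\leq\Vert f\Vert_j\Vert g\Vert+\Vert f\Vert\Vert g\Vert_j$. With $X_j=\sum_{A\ni j}|A|2^{|A|}|u_A|\geq\Vert u\Vert_j$ we also have
\[
\Vert\nabla_iu\Vert=2\Vert u\Vert_i,\qquad\sum_i\Vert\nabla_iu\Vert_j=2X_j .
\]
Choose $\beta_0\leq1/(2n_RJ)$ so small that $\Vert a_i\Vert\leq10^{-3}$ and $\sum_i\Vert a_i\Vert_j\leq10^{-3}$ for all $|z|\leq2$. This is possible because $\Vert h_i\Vert\leq2^{n_R}J$ and $a_i$ depends only on the $R$-ball of $i$.

The first sum in (\ref{ueq}) maps $s_A$ to $-\kappa|A|s_A+\mu\sum_{i\in A}s_{A\setminus i}$. It thus contributes at most $-\kappa X_j/2$ to the upper right derivative of $\Vert u\Vert_j$. As long as $\max_i\Vert u\Vert_i\leq0.02$, the exponential series gives $\Vert Q_i\Vert\leq0.002$ and $\sum_i\Vert Q_i\Vert_j\leq0.1X_j+0.002$. Since $\Vert\varrho_i\Vert\leq3\kappa$ and $\Vert\varrho_i\Vert_j\leq2\kappa\delta_{ij}$, we find
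\begin{equation}
\frac{\rmd^+}{\rmd t}\Vert u\Vert_j\leq\kappa\,(-0.35X_j+0.006)\leq\kappa\,(-0.35\Vert u\Vert_j+0.006).
\end{equation}
So $\Vert u\Vert_j$ never reaches $0.02$. The constant term of $u$ does not enter the right side of (\ref{ueq}). Hence $u$ exists for all times and is analytic in $z$, with
\begin{equation}
|\nabla_iu|\leq C,\qquad|\partial_tu|\leq C\sum_i(1+\varrho_i),\qquad|u|\leq CN(1+t).\label{ubounds}
\end{equation}
For the last bound, integrate the second at the all-plus configuration, where $\varrho_i\leq1$, and then use the first.

Now expand $u$ in the couplings. The coefficient of $J_{A_1}\cdots J_{A_j}$ can be computed with all other couplings set to zero. The distribution then factorizes over the connected clusters formed by $A_1,\ldots,A_j$. So the coefficient vanishes unless there is a single cluster, and then it depends only on the type of this cluster and on its spins. Such a cluster has diameter at most $jR$. The Taylor polynomial of $u$ in $z$ of degree $M=\lfloor r/R\rfloor$ therefore lies in $V_r$, as does $\log p_t^0$.

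Let $\psi$ be the remainder of this expansion at $z=1$. By Cauchy's estimate, $\psi$ obeys (\ref{ubounds}) with an extra factor $2^{-M}$. By (\ref{closure}), the average fraction of minus spins in $\hat p_t$ is at most $\min\{1,(1-m_0)/2+t\}\leq C(1-m)$. As $\varrho_i\leq2/(1-m)$ for a minus spin, we get $\sum_i\av{\varrho_i}_{\hat p_t}\leq CN$. Integrating (\ref{compare}) now gives
\begin{equation}
D(\hat p_t\Vert p_t)\leq C(1+t)\,2^{-M}N.\label{KL}
\end{equation}

To convert this into a coupling we use Wu's transportation inequality~\cite[Theorem 4.3]{Wu}. For a distribution $\nu$, let $c_{ij}$ be the largest change, in total variation, of the conditional law of $s_i$ caused by flipping $s_j$. If $\bar c=\max_j\sum_ic_{ij}<1$, then any $\rho$ can be coupled to $\nu$ with $\sum_i\delta_i\leq(1-\bar c)^{-1}\sqrt{ND(\rho\Vert\nu)/2}$. For $\nu=p_t$ we have $c_{ij}\leq\sum_{A\ni i,j}|u_A|$, so $\bar c\leq0.01$. Equations (\ref{fano}) and (\ref{KL}) then yield $\epsilon_r(t)\leq C[(1+t)2^{-M}]^{1/4}$.

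Finally, couple the true dynamics to a stationary copy by common heat-bath updates. Their mean Hamming distance decays at a rate at least $1-n_R\beta J\geq1/2$. By (\ref{fano}), $D(p_t\Vert p_{eq})\leq CN\rme^{-t/4}$. Taking $t_0=r$ in (\ref{late}) proves (D).

We end with the model studied in~\cite{Mozeika}: the $3$-spin ferromagnet with unit couplings on a random $(k+1)$-regular hypergraph, started from the fully magnetized state. Here $G$ joins the sites that share a triple, and $R=1$. Result (A) applies at every temperature, and (D) at high temperature. The $(m,E)$-approximation of~\cite{Mozeika} evaluates the canonical averages by the cavity method, possibly on a metastable branch, so its Lyapunov property does not follow from (\ref{H}).

In that approximation $m$ and $E$ denote densities. They are the averages of $s_0$ and $-\frac{k+1}3s_0s_1s_2$ under $P\propto\exp[\hat Es_0s_1s_2+h_c(s_0+s_1+s_2)]$, and they serve as smooth coordinates in place of $(h_c,\hat E)$. The marginal of $P$ is $P_0\propto\rme^{(h_c+u_c)s_0}$, where $\tanh u_c=\tanh\hat E\tanh^2h_c$, and the conjugate of $m$ is $\hat m=h_c-ku_c$. The free energy density and the dynamics are
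\begin{gather}
f=E-T\Big(\frac{k+1}3S[P]-kS[P_0]\Big),\nonumber\\
\dot m=-m+\sum_hD(h)\tanh(\beta h),\qquad\dot E=-3E-\sum_hD(h)\,h\tanh(\beta h).\label{cavity}
\end{gather}
Here $D(h)$ is the marginal of the spin-field distribution $D(\sigma,h)\propto\rme^{\sigma(\hat m+\hat Eh)}W(h)$, and $W$ is the law of $\sum_{a=1}^{k+1}s_1^as_2^a$ for independent spins in the field $h_c$. The cavity equations state that $m=\av{\sigma}_D$ and $E=-\frac13\av{\sigma h}_D$.

\emph{(E) For all $k\geq1$ and $\beta>0$, the function $f$ strictly decreases along (\ref{cavity}) except at its critical points, which are exactly the fixed points. At a fixed point, a linear relaxation rate vanishes if and only if the Hessian of $f$ is singular.}

We show that (\ref{cavity}) is a gradient flow, a structure familiar from reversible master equations and their reductions~\cite{MaasMielke}. Differentiating the two entropies gives
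\[
\rmd S[P]=\frac{3\hat E}{k+1}\,\rmd E-3h_c\,\rmd m,\qquad\rmd S[P_0]=-(h_c+u_c)\,\rmd m .
\]
Hence $\beta\nabla f=(\hat m,\beta-\hat E)$ in the coordinates $(m,E)$. Put $g(h)=\hat m+\hat Eh$, so that $g(h)-\beta h=(1,-h)\cdot\beta\nabla f$. Summing over $\sigma$ gives $m=\sum_hD(h)\tanh g(h)$ and $-3E=\sum_hD(h)\,h\tanh g(h)$. Let $\chi(h)>0$ be the difference quotient of $\tanh$ between $g(h)$ and $\beta h$, or its derivative if these coincide. Then (\ref{cavity}) reads
\begin{equation}
\frac{\rmd}{\rmd t}\begin{pmatrix}m\\E\end{pmatrix}=-\beta\mathsf M\nabla f,\qquad\mathsf M=\sum_hD(h)\chi(h)\begin{pmatrix}1&-h\\-h&h^2\end{pmatrix}.
\end{equation}
The matrix $\mathsf M$ is positive definite because $h$ takes at least two values. Thus $\dot f=-\beta\,\nabla f\cdot\mathsf M\nabla f<0$ unless $\nabla f=0$. At a fixed point the Jacobian is $-\beta\mathsf M\nabla^2f$. It is similar to the symmetric matrix $-\beta\mathsf M^{1/2}(\nabla^2f)\mathsf M^{1/2}$, which is singular exactly when $\nabla^2f$ is. This proves (E).

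Projection onto local observables is therefore a controlled approximation of the generalized free energy, for all finite-range models and at all times, precisely on amenable graphs. Elsewhere, agreement of the observables with the true dynamics does not by itself validate the free energy. We do not claim that the rates in (\ref{lattice}) are optimal, and the threshold $\beta_0$ supplied by our proof is very small. In particular, for the diluted $3$-spin model near its spinodal we have proved convergence of the observables, but not of the free energy. It would be interesting to know whether melting in that model hides entropy in the way that the codes in (C) do.

\end{document}
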